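\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\join}{\curlyvee}
\newcommand{\meet}{\curlywedge}
\newcommand{\PJ}{\mathop{\curlyvee}\nolimits}
\newcommand{\PM}{\mathop{\curlywedge}\nolimits}
\newcommand{\PE}{\mathcal{P}}

\begin{document}

\title{\bf Fixed Points without Lattices: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Che, Kim, and Kojima build their theory of monotone comparative statics on an extension of the Tarski--Zhou theorem: the fixed points of a pseudo monotonic correspondence on a complete pseudo lattice form a nonempty complete pseudo lattice. We derive this theorem, at full strength, from one short lemma. The proof uses only the definitions and Zorn's lemma. It needs no ordinals, no truncated correspondences, and no earlier fixed-point theorem. Applied to pure strategies, the same lemma also leads to their theorem on perfect equilibria.
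\end{abstract}

\section{Introduction}

Predictions about games with complementarities rest on order-theoretic fixed-point theorems. The classical ones, due to \citet{tarski} and \citet{zhou}, require a complete lattice. \citet{ckk}, henceforth CKK, show that a \textbf{complete pseudo lattice} is enough. Their central result, Theorem 5, states that the fixed points of a suitably monotonic correspondence on such a domain again form a nonempty complete pseudo lattice.

CKK's proof has three stages. A maximal chain produces one fixed point. A second maximal chain, together with a transfinite recursion along a well-ordered set of fixed points, produces minimal upper bounds. Finally, to obtain chain completeness, the correspondence is truncated to an upper interval, the hypotheses are verified for the truncation, and the earlier stages are applied to it.

This paper replaces the three stages with one observation. Given a set $B$ of fixed points of $F$, consider the points $x$ that lie below every element of $B$ and below $\max F(x)$. \emph{Every maximal such point is a fixed point.} This immediately gives $B$ a maximal lower bound among the fixed points. If $B$ consists of all fixed points above a given chain of fixed points, it gives the supremum of that chain. The whole argument takes less than a page.

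We also give a complete proof of CKK's principal application, the existence and comparative statics of \textbf{perfect equilibria} (their Theorem 8). Here there are two further savings. Best responses (their Theorem 4) come from a single sequence, where CKK use a double induction. And fixed points are taken among pure strategies, so the pseudo lattice structure of mixed strategies is never needed.

\paragraph{Related Literature.}
For functions on chain complete sets, existence of a fixed point goes back to \citet{abian}, and chain completeness of the fixed-point set to \citet{markowsky}. The set $\{x: x\le f(x)\}$ is Tarski's. Intersecting it with the lower bounds of the fixed points is a familiar way to find a least fixed point of a function. Our contribution is Lemma \ref{lem:key}, which makes this device work directly for a correspondence.

For correspondences on lattices, the shortest proof we know is that of \citet{echenique}, which combines transfinite iteration with truncation. Truncation also underlies the proof of \citet{zhou} and both approaches in \citet{yua}, who treats related results of Veinott, Calciano, and \citet{sabarwal}.\footnote{\citet{yua} also extends the Abian--Brown and Markowsky theorems to correspondences. Our comparison is with the lattice proofs in that paper only.} On that route one shows that the truncated values are nonempty, that they have smallest elements, that these form a nondecreasing map, that this map has a least fixed point, and that this point is also least for the correspondence. Our proof has none of these steps, and it yields Zhou's theorem as a special case.

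For individual choice, the idea of selecting monotonically from upper level sets appears, on lattices, in \citet{yub}, who invokes a selection theorem of \citet{kukushkin}. Pure perfect equilibria of supermodular games on lattices are obtained by \citet{cnm}, and absorbing trembles into payoffs is a standard device in that literature. The plan of bounding perturbed equilibria by extremal best responses and then taking limits is CKK's.

Section \ref{sec:prel} fixes terminology, and Section \ref{sec:fp} proves the main theorem. Sections \ref{sec:choice} and \ref{sec:pe} treat individual choices and perfect equilibria, with proofs in the Appendix. Section \ref{sec:end} concludes.

\section{Preliminaries}\label{sec:prel}

We recall CKK's definitions and state the form of Zorn's lemma that we use.

\subsection{The domain}

Let $X$ be a partially ordered set. For $S\subset X$, write $U_S$ and $L_S$ for the sets of upper and lower bounds of $S$, abbreviated $U_x$ and $L_x$ when $S=\{x\}$. Let $\PJ S$ be the set of minimal elements of $U_S$, and $\PM S$ the set of maximal elements of $L_S$. For $S=\{x,y\}$ we write $x\join y$ and $x\meet y$.

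The set $X$ is a \textbf{pseudo lattice} if $x\join y$ and $x\meet y$ are always nonempty. It is \emph{chain complete} if each chain has a supremum and an infimum. It is a \textbf{complete pseudo lattice} if it is chain complete and $\PJ S$ and $\PM S$ are nonempty for every $S\subset X$. Taking $S=X$ shows that it then has a largest and a smallest point.

A subset $M$ is a \textbf{pseudo sublattice} if it contains $x\join y$ and $x\meet y$ whenever $x,y\in M$. It is a \textbf{complete pseudo sublattice} if it is chain complete and $\PJ S$ and $\PM S$, formed in $X$, are nonempty subsets of $M$ whenever $\emptyset\ne S\subset M$.

Let $X$ be chain complete. Call $P\subset X$ \emph{upper} (resp.\ \emph{lower}) \emph{chain closed} if it contains the supremum (resp.\ infimum) in $X$ of each of its nonempty chains, and \emph{chain closed} if it is both. Zorn's lemma gives:
\begin{equation}\tag{Z}\label{Z}
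\text{Each point of an upper chain closed set lies below a maximal element of that set.}
\end{equation}
The sets $U_S$ and $L_S$ are chain closed, as is any intersection of chain closed sets. Applying \eqref{Z} to $L_{\{x,y\}}$, we get
\begin{equation}\label{eq:meet}
z\le x \text{ and } z\le y \quad\Longrightarrow\quad z\le w \text{ for some } w\in x\meet y .
\end{equation}
Both statements have duals, obtained by reversing the order.

\subsection{Set orders}

The \textbf{pseudo strong-set order} $S'\ge_{pss}S$ means that $x\join x'\subset S'$ and $x\meet x'\subset S$ for all $x\in S$ and $x'\in S'$. The \textbf{weak-set order} $S'\ge_{ws}S$ means that each point of $S$ lies below some point of $S'$, and each point of $S'$ lies above some point of $S$.

\section{Fixed Points}\label{sec:fp}

A correspondence $F:X\rightrightarrows X$ is \textbf{pseudo monotonic} if its values are nonempty complete pseudo sublattices and $F(x')\ge_{pss}F(x)$ whenever $x'\ge x$. Every nondecreasing function is an example. Let $X_F:=\{x: x\in F(x)\}$.

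\begin{theorem}[CKK, Theorem 5]\label{thm:fp}
Let $X$ be a complete pseudo lattice and let $F:X\rightrightarrows X$ be pseudo monotonic. Then $X_F$ is a nonempty complete pseudo lattice. In particular, $F$ has a largest and a smallest fixed point.
\end{theorem}

Since $\PJ F(x)$ is a nonempty subset of $F(x)$, the set $F(x)$ has a largest element $h(x)$. The map $h$ is nondecreasing: if $x\le x'$, any $z\in h(x)\join h(x')$ lies in $F(x')$, so $h(x)\le z\le h(x')$. For $B\subset X_F$, define
\[
P_B:=\{x\in L_B : x\le h(x)\}.
\]
This set contains $X_F\cap L_B$ and the smallest point of $X$. It is also upper chain closed. Indeed, if $C\subset P_B$ has supremum $a$ in $X$, then $a\in L_B$, and $c\le h(c)\le h(a)$ for all $c\in C$, so $a\le h(a)$.

\begin{lemma}\label{lem:key}
Every maximal element of $P_B$ is a fixed point of $F$.
\end{lemma}

\begin{proof}
Let $x$ be maximal in $P_B$ and put $W:=F(x)\cap U_x$, which contains $h(x)$. Since $\PM W\subset F(x)$, it suffices to show that $x$ is a maximal lower bound of $W$.

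Let $z\ge x$ be a lower bound of $W$. Then $z\le h(x)\le h(z)$. For each $b\in B$, \eqref{eq:meet} gives $w\in h(x)\meet b$ with $w\ge x$. Since $b\in F(b)$ and $F(b)\ge_{pss}F(x)$, we have $w\in F(x)$. Hence $w\in W$, and $z\le w\le b$. Thus $z\in P_B$, which forces $z=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
Let $B\subset X_F$. By \eqref{Z}, $P_B$ has a maximal element. It is a fixed point by Lemma \ref{lem:key}, so it is maximal in the smaller set $X_F\cap L_B$. Thus $X_F$ is nonempty, and each of its subsets has a maximal lower bound in $X_F$.

Next, let $C\subset X_F$ be a chain and take $B:=X_F\cap U_C$. Then $C\subset P_B$, so $\sup_X C\in P_B$. By \eqref{Z} and Lemma \ref{lem:key}, $P_B$ contains a fixed point $x\ge\sup_X C$. Since $x\in B\cap L_B$, it is the supremum of $C$ in $X_F$.

Reversing the order preserves the hypotheses, and so gives minimal upper bounds of subsets and infima of chains.
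\end{proof}

The point found in Lemma \ref{lem:key} need not be a fixed point of $h$. If $F(x)=X$ for all $x$, then $h$ fixes only the largest point, whereas the maximal element of $P_{\{b\}}$ is $b$. The constraint $x\in L_B$ is what lets the single selection $h$ reach every fixed point of $F$.

The second paragraph of the proof applies to any $C\subset X_F$ that has a supremum in $X$. So if $X$ is a complete lattice, then so is $X_F$, which is Zhou's theorem.\footnote{In that case Zorn's lemma is unnecessary: take $x=\sup P_B$ and $w=h(x)\wedge b$.} Comparative statics follow from the case $B=\emptyset$.

\begin{corollary}[CKK, Theorem 6]
Let $F$ and $G$ be pseudo monotonic on a complete pseudo lattice $X$. If $F(x)\ge_{ws}G(x)$ for all $x$, then $X_F\ge_{ws}X_G$.
\end{corollary}

\begin{proof}
If $x\in G(x)$, then $x$ lies below a point of $F(x)$, so $x\in P_\emptyset$. By \eqref{Z} and Lemma \ref{lem:key}, $x$ lies below a fixed point of $F$. The other half is dual.
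\end{proof}

\section{Individual Choices}\label{sec:choice}

Applications to games require best responses to exist. A real function $u$ on a pseudo lattice is \textbf{pseudo quasi-supermodular} if, for all $x,y$, all $w\in x\meet y$, and all $z\in x\join y$,
\[
u(x)\ge u(w)\Rightarrow u(z)\ge u(y)
\qquad\text{and}\qquad
u(x)>u(w)\Rightarrow u(z)>u(y).
\]
It is \textbf{pseudo supermodular} if it satisfies the stronger condition $u(x)-u(w)\le u(z)-u(y)$. It is \textbf{order upper semicontinuous} if its limit superior along any nonempty chain, directed upward (resp.\ downward), is at most its value at the supremum (resp.\ infimum) of the chain. In that case every upper level set $\{x:u(x)\ge r\}$ is chain closed.

\begin{theorem}[CKK, Theorem 4]\label{thm:max}
Let $u$ be pseudo quasi-supermodular on a pseudo lattice $X$, and let $M:=\arg\max_X u$.
\begin{description}
\item[(i)] $M$ is a pseudo sublattice.
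\item[(ii)] Suppose that $X$ is a complete pseudo lattice and that $u$ is order upper semicontinuous, or merely has chain closed upper level sets. Then $M$ is a nonempty complete pseudo sublattice, and so has a largest and a smallest point.
\end{description}
\end{theorem}

The idea behind existence is that nothing is lost by restricting attention to the actions above a \emph{minimal} point of an upper level set. Repeating this restriction at higher and higher levels gives a nondecreasing sequence whose supremum is optimal.

\section{Perfect Equilibria}\label{sec:pe}

Consider games $\Gamma(t)=(I,S,u(\cdot,t))$, with $t$ in a partially ordered set and $I$ finite or countable. Each $S_i$ is a compact metric space with a closed partial order and with largest and smallest points, and $S=\prod_i S_i$ has the product order. A function $f(x,\theta)$ has \emph{increasing differences} if $f(x',\theta)-f(x,\theta)$ is nondecreasing in $\theta$ whenever $x'\ge x$. The game is \textbf{pseudo supermodular} if each $u_i(\cdot,t)$ is bounded and Borel, is order upper semicontinuous and pseudo supermodular in $s_i$, and has increasing differences in $(s_i,s_{-i})$.\footnote{Measurability is implicit in CKK, as it is needed to define expected payoffs.}

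Let $\Sigma=\prod_i\Delta(S_i)$, which is compact and metrizable in the weak topology. We order it by first-order stochastic dominance in each coordinate, and identify $s\in S$ with its profile of Dirac measures. Then $\sigma\le s$ holds exactly when $\sigma_i(L_{s_i})=1$ for all $i$, and dually for $\sigma\ge s$.

Let $\mu=(\mu_i)_i$ be a profile of nonnegative Borel measures with $\|\mu\|:=\sup_i\mu_i(S_i)<1$. In the \emph{$\mu$-constrained game}, player $i$ must choose $\sigma_i\in\Delta(S_i)$ with $\sigma_i(A)\ge\mu_i(A)$ for every Borel set $A$. A \textbf{perfect equilibrium} is a weak limit of Nash equilibria of $\mu^n$-constrained games, where every $\mu_i^n$ has full support and $\|\mu^n\|\to0$. Let $\PE(t)$ be the set of perfect equilibria of $\Gamma(t)$.

\begin{theorem}[CKK, Theorem 8]\label{thm:pe}
Suppose that every $\Gamma(t)$ is pseudo supermodular. Then:
\begin{description}
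\item[(i)] $\PE(t)$ contains a pure profile;
\item[(ii)] $\PE(t)$ is compact and has maximal and minimal elements, all of which are pure;
\item[(iii)] if each $u_i$ has increasing differences in $(s_i,t)$, then $\PE(t')\ge_{ws}\PE(t)$ for $t'>t$.
\end{description}
\end{theorem}

The proof splits each constrained strategy into a tremble and an intended strategy. Largest best responses then define a nondecreasing self-map of $S$, and Lemma \ref{lem:key} places a fixed point of this map above the intended strategies of any constrained equilibrium. In the limit, every perfect equilibrium at $t$ lies below a pure one at $t'$.

\section{Concluding Remarks}\label{sec:end}

The existence, order structure, and comparative statics of fixed points all follow from the fact that maximal elements of $P_B$ are fixed. Where a lattice argument would take a meet, it is enough to take a maximal lower bound above the point at hand, as \eqref{eq:meet} allows. We have not addressed CKK's question of when a largest perfect equilibrium exists.

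\appendix

\section{Proof for Section \ref{sec:choice}}

\begin{proof}[Proof of Theorem \ref{thm:max}]
For (i), take $x,y\in M$, $w\in x\meet y$, and $z\in x\join y$. Since $u(x)\ge u(w)$, we have $u(z)\ge u(y)$, so $z\in M$. Since $u(z)>u(y)$ is impossible, so is $u(x)>u(w)$. Hence $w\in M$.

For (ii), let $m:=\sup_X u$, possibly infinite, and let real numbers $r_n$ increase strictly to $m$. Starting from the smallest point $x_0$, we construct $x_0\le x_1\le\cdots$ such that $u$ has supremum $m$ on every $U_{x_n}$. Given $x_{n-1}$, the set $\{x\ge x_{n-1}:u(x)\ge r_n\}$ is nonempty and chain closed. Let $x_n$ be a minimal element of it. For any $y\ge x_{n-1}$, \eqref{eq:meet} gives $w\in x_n\meet y$ with $w\ge x_{n-1}$. By minimality, either $w=x_n$ or $u(w)<r_n$, so $u(w)\le u(x_n)$. Hence $u(z)\ge u(y)$ for $z\in x_n\join y\subset U_{x_n}$, and $u$ has supremum $m$ on $U_{x_n}$ too.

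The point $\sup_n x_n$ is the supremum of every tail of the sequence. It therefore lies in every level set $\{u\ge r_n\}$, and thus in $M$.

The level set $M$ is chain closed. Let $\emptyset\ne S\subset M$ and $z\in\PJ S$. By \eqref{Z}, the set $M\cap L_z$, which contains $S$, has a maximal element $x$. For each $s\in S$, the dual of \eqref{eq:meet} gives $y\in x\join s$ with $y\le z$. By (i), $y\in M$, so $y=x$ and $s\le x$. Thus $x$ is an upper bound of $S$ below $z$, which gives $z=x\in M$. Dually, $\PM S\subset M$.
\end{proof}

\section{Proofs for Section \ref{sec:pe}}

We start with a standard fact that reduces chains to sequences.

\begin{lemma}\label{lem:seq}
In a compact metric space with a closed partial order, each nonempty chain $C$ has a supremum, which is both the limit and the supremum of a nondecreasing sequence in $C$. The dual statement holds for infima.
\end{lemma}

\begin{proof}
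The closure $\overline C$ is a chain, because comparability is a closed relation. The nonempty compact sets $\overline C\cap U_y$, $y\in\overline C$, are nested, so they share a point $c$, the largest element of $\overline C$. Take a sequence in $C$ converging to $c$ and pass to a monotone subsequence. A nonincreasing subsequence would lie above its limit $c$ and so be constant. Hence the subsequence is nondecreasing in any case. By closedness, each of its upper bounds lies above $c$.
\end{proof}

Thus each $S_i$, and $S$ itself, is chain complete and has extremal points. Applying \eqref{Z} and its dual to the nonempty sets $L_A$ and $U_A$ shows that these spaces are complete pseudo lattices.

Fix $\mu$. The feasible profiles of the $\mu$-constrained game are exactly those of the form
\[
\tau^\mu:=\bigl(\mu_i+(1-\mu_i(S_i))\,\tau_i\bigr)_{i\in I},\qquad \tau\in\Sigma .
\]
Let $E^\mu(t)$ be the set of $\tau\in\Sigma$ such that $\tau^\mu$ is a Nash equilibrium of that game at $t$. From now on, assume either that $t'=t$, or that $t'>t$ and each $u_i$ has increasing differences in $(s_i,t)$.

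\begin{lemma}\label{lem:dom}
The set $E^\mu(t)$ is nonempty, and each of its elements lies below a pure element of $E^\mu(t')$.
\end{lemma}

\begin{proof}
Define $v_i(a,\tau,t):=\int u_i(a,s_{-i},t)\,\tau^\mu_{-i}(ds_{-i})$. Since $\mu_i(S_i)<1$, we have $\tau\in E^\mu(t)$ if and only if each $\tau_i$ is concentrated on the maximizers of $v_i(\cdot,\tau,t)$.

The function $v_i(\cdot,\tau,t)$ is pseudo supermodular, being an integral of such functions. If $a$ is the supremum of a nondecreasing sequence $(a_n)$, or the infimum of a nonincreasing one, then order upper semicontinuity, boundedness, and Fatou's lemma give $v_i(a,\tau,t)\ge\limsup_n v_i(a_n,\tau,t)$. By Lemma \ref{lem:seq}, the upper level sets of $v_i(\cdot,\tau,t)$ are therefore chain closed. Theorem \ref{thm:max} provides a largest maximizer $g_i(\tau,t)$. Writing $g=(g_i)_i$, we claim that, for pure $s$,
\begin{equation}\label{eq:mono}
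\tau\le s\quad\Longrightarrow\quad g(\tau,t)\le g(s,t').
\end{equation}
Let $a=g_i(\tau,t)$, $b=g_i(s,t')$, $w\in a\meet b$, and $z\in a\join b$. Then
\[
0\le v_i(a,\tau,t)-v_i(w,\tau,t)\le v_i(z,\tau,t)-v_i(b,\tau,t)\le v_i(z,s,t')-v_i(b,s,t').
\]
For the last inequality, draw from $\tau^\mu$ and $s^\mu$ using the same trembles, so that the first draw lies below the second almost surely, and apply increasing differences. Hence $z$ maximizes $v_i(\cdot,s,t')$, and $a\le z\le b$. This proves \eqref{eq:mono}.

With equal parameters, \eqref{eq:mono} shows that $g(\cdot,t)$ is a nondecreasing self-map of $S$ for every $t$. Its fixed points belong to $E^\mu(t)$, which is therefore nonempty by Theorem \ref{thm:fp}. Now let $\tau\in E^\mu(t)$ and $x:=g(\tau,t)$. Then $\tau\le x$, so $x\le g(x,t')$ by \eqref{eq:mono}. By \eqref{Z} and Lemma \ref{lem:key} with $B=\emptyset$, the map $g(\cdot,t')$ has a fixed point $s\ge x\ge\tau$.
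\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pe}]
The measures $\tau_i^\mu$ and $\tau_i$ differ by at most $\|\mu\|$ on every Borel set. Hence $\sigma\in\PE(t)$ if and only if $\sigma$ is a limit of profiles $\tau^n\in E^{\mu^n}(t)$, with $\mu^n$ of full support and $\|\mu^n\|\to0$. That is,
\[
\PE(t)=\bigcap_{k\ge1}\operatorname{cl}\Bigl(\,\bigcup\bigl\{E^\mu(t):\mu\text{ has full support and }\|\mu\|<1/k\bigr\}\Bigr).
\]
Full-support measures of any positive mass exist, since each $S_i$ is separable. By Lemma \ref{lem:dom}, $\PE(t)$ is thus a nested intersection of nonempty compact sets, so it is nonempty and compact.

Take $\sigma\in\PE(t)$, with $\tau^n\to\sigma$ as above. Lemma \ref{lem:dom} gives pure $s^n\in E^{\mu^n}(t')$ with $\tau^n\le s^n$. Along a subsequence, $s^n$ converges to some $s\in S$, and then $s\in\PE(t')$. The measures $\tau_i^n\otimes\delta_{s_i^n}$ give probability one to the closed set $\{(a,b):a\le b\}$. By the portmanteau theorem, so does their limit $\sigma_i\otimes\delta_{s_i}$. Hence $\sigma\le s$, and we have shown:
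\begin{equation}\label{eq:dom}
\text{Each element of $\PE(t)$ lies below a pure element of $\PE(t')$.}
\end{equation}
Reversing all orders, including that on parameters, preserves the hypotheses. So each element of $\PE(t')$ also lies above a pure element of $\PE(t)$. This proves (iii).

With $t'=t$, \eqref{eq:dom} proves (i) and shows that every maximal element of $\PE(t)$ is pure. To find one, note that the pure perfect equilibria form a nonempty closed subset of $S$. By Lemma \ref{lem:seq} and \eqref{Z}, this subset has a maximal element $s$. If $s\le\sigma\in\PE(t)$, then \eqref{eq:dom} gives a pure $s'\in\PE(t)$ with $s\le\sigma\le s'$. Hence $s'=s$ and $\sigma=s$, so $s$ is maximal in $\PE(t)$. Minimal elements are treated dually, which completes (ii).
\end{proof}

\end{document}
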